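\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{restate}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\itshape}{\par\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EMod}{\operatorname{Mod}^{\pm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{Rigidity of big flip graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphisms of the flip graph of an infinite-type surface, in which two triangulations are adjacent when they differ by any number of disjoint flips.
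This graph is disconnected and is known to have automorphisms that do not come from homeomorphisms.
We prove that every isomorphism between connected components of two such graphs is induced by a unique mapping class.

It follows that the automorphism group of the whole graph is a product of wreath products, and that its continuous automorphisms are exactly the mapping classes.
We also answer a question of Georgakopoulos and Vigolo on flip graphs of quasi-isometric triangulations.
The proof allows non-orientable surfaces, boundary, and marked points of infinite valence.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the symmetries of the flip graph $\F(S)$ of a surface $S$ made of infinitely many triangles.
Fossas and Parlier \cite{FP} defined this graph by joining two triangulations whenever they differ by a possibly infinite set of disjoint flips.
They characterised its connected components, which are combinatorial analogues of quasiconformal Teichm\"uller spaces, and showed that there are uncountably many.

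Ivanov's metaconjecture \cite{Ivanov} predicts that any sufficiently rich object associated to a surface has the extended mapping class group $\EMod(S)$ as its automorphism group.
Apart from small cases, this holds for the ordinary flip graphs of orientable finite-type surfaces \cite{KP} \cite{AKP}.
It also holds for the curve graphs of infinite-type surfaces \cite{HMV} \cite{BDR}.
However, Bar-Natan, Goel, Halstead, Hamrick, Shenoy and Verma \cite{BGHHSV} used the disconnectedness of $\F(S)$ to show that $\EMod(S)$ is a proper subgroup of $\Aut(\F(S))$.
This leaves the problems of computing $\Aut(\F(S))$ and of deciding whether the components themselves are rigid.
We solve both.

\begin{restate}{Theorem}{thm:components}
Let $\C$ and $\C'$ be connected components of $\F(S)$ and $\F(S')$.
Every isomorphism $\C \to \C'$ is induced by a unique mapping class $S \to S'$.
\end{restate}

In particular, any one component determines the surface, and $\Aut(\C)$ is the stabiliser of $\C$ in $\EMod(S)$.
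So the only way to build an automorphism of $\F(S)$ is to apply a separate mapping class to each component.

\begin{restate}{Theorem}{thm:aut}
Let $\Gamma = \EMod(S)$.
Choose one component $\C_i$ of $\F(S)$ from each $\Gamma$--orbit and let $\Gamma_i$ be its stabiliser.
Then
\[ \Aut(\F(S)) \cong \prod_i \Gamma_i \wr \Sym(\Gamma / \Gamma_i). \]
\end{restate}

Triangulations are sets of arcs, so the vertex set of $\F(S)$ carries a product topology.
Keeping track of it restores the metaconjecture for the whole graph.
Branman \cite{Branman} used a topology for the same purpose on the pants graph.

\begin{restate}{Theorem}{thm:continuous}
The group of automorphisms of $\F(S)$ that are continuous on vertices is $\EMod(S)$.
\end{restate}

To obtain a connected graph, Georgakopoulos and Vigolo \cite{GV} restrict to the quasi-isometric triangulations of a Riemannian surface.
They ask whether every automorphism of the resulting graph comes from a homeomorphism.
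The answer is yes, and the homeomorphism respects the coarse geometry.

\begin{restate}{Theorem}{thm:qi}
Let $S$ and $S'$ be complete Riemannian surfaces with marked points, and let $\C \subseteq \F(S)$ and $\C' \subseteq \F(S')$ be components that contain quasi-isometric triangulations.
Every isomorphism $\C \to \C'$ is induced by a homeomorphism that is also a quasi-isometry.
\end{restate}

Theorem~\ref{thm:components} is proved in three steps.
First we recognise, from the graph alone, the edges along which just one arc is flipped (Proposition~\ref{prop:single}).
Next we show that each component of the subgraph formed by these edges is rigid (Theorem~\ref{thm:single_rigid}), by assembling a homeomorphism out of isomorphisms between associahedra.
For the Farey triangulation of the disk, the corresponding result is due to Fossas and Nguyen \cite{FN}.
Finally we show that this homeomorphism does not change when infinitely many arcs are flipped at once.

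We use none of the known rigidity theorems for finite-type surfaces.
The argument applies to every surface with at least eleven triangles, so it also covers the finite-type simultaneous flip graphs of \cite{DP}.
Examples are given in Appendix~\ref{sec:examples}.

\section{Preliminaries}

Let $S$ be a connected space obtained from finitely or countably many triangles by gluing some of their sides in pairs, with the quotient topology.
The images of the corners form the set $V$ of \emph{marked points}, and the unglued sides form $\partial S$.
Then $S - V$ is a surface, which need not be orientable.
A marked point may belong to infinitely many triangles.
We say that $S$ has \emph{infinite type} if the number of triangles is infinite.
The surfaces of \cite{FP} are the orientable ones with $\partial S = \emptyset$.

Throughout, $S$ and $S'$ are assumed to have at least eleven triangles.

\subsection{Objects}

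We fix notation and collect the elementary facts that we need.

\subsubsection{Triangulations}
An \emph{arc} is an essential simple arc with endpoints in $V$, up to isotopy relative to $V$.
A \emph{triangulation} $T$ is a decomposition of $S$ into triangles as above, with the same set of marked points.
We identify $T$ with its set of arcs, which is a maximal set of disjoint arcs.
We write $\iota$ for the geometric intersection number and put $\iota(\alpha, T) = \sum_{\beta \in T} \iota(\alpha, \beta)$.
This is finite, since arcs are compact.

Gluing ideal hyperbolic triangles with zero shear according to $T$ gives a hyperbolic structure on $S - V$.
Each arc has a unique geodesic representative, and these representatives realise intersection numbers.
We always use them when counting crossings.

The \emph{dual graph} $G(T)$ has the triangles of $T$ as its vertices and the arcs of $T$ as its edges.
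It is connected, has valence at most three, and may have loops and parallel edges.
An arc $\alpha \in T$ is \emph{flippable} if it is not a loop of $G(T)$.
Its two triangles then form a quadrilateral, whose other diagonal we denote by $\alpha^*$.
Two distinct flippable arcs \emph{overlap} if they share a triangle.

\begin{remark}
\label{rem:crossing}
In a triangle, two segments that run from different corners to the opposite sides cross once.
This has two consequences:
\begin{itemize}
\item If $\alpha, \beta \in T$ are distinct and flippable then $\iota(\alpha^*, \beta^*)$ is the number of triangles that $\alpha$ and $\beta$ share.
\item An arc that crosses $T$ exactly once is $\alpha^*$ for some flippable $\alpha \in T$. Indeed, it consists of two such segments, and since it is simple they lie in different triangles.
\end{itemize}
\end{remark}

\subsubsection{Mapping classes}
A \emph{mapping class} $S \to S'$ is a homeomorphism taking $V$ onto $V'$, up to isotopy relative to the marked points.
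Those from $S$ to itself form the group $\EMod(S)$.
By the Alexander trick, the mapping classes that take $T$ to $T'$ correspond to the isomorphisms of gluing patterns.
Such an isomorphism is a bijection between the triangles, together with bijections between their corners, that respects the gluings in both directions.

\subsubsection{Polygons}
A \emph{polygon} of $T$ is a finite subtree $P$ of $G(T)$.
We also regard $P$ as the disk obtained by gluing its triangles along its edges, and write $|P|$ for the number of triangles.
The interior of this disk embeds in $S$, although its sides and corners may be identified there.
Distinct diagonals of $P$ are distinct arcs of $S$, and they cross in $S$ exactly when they cross in $P$.
An \emph{isomorphism} of polygons is a bijection between their corners that preserves or reverses the cyclic order.

\subsection{The flip graph}

A \emph{matching} of $T$ is a set $\mu$ of flippable arcs, possibly infinite, no two of which overlap.
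Put
\[ \mu^* = \{\alpha^* : \alpha \in \mu\} \quad \textrm{and} \quad T_\mu = (T - \mu) \cup \mu^*. \]
We abbreviate $T_{\{\alpha\}}$ to $T_\alpha$.

\begin{definition}[\cite{FP}]
The \emph{flip graph} $\F(S)$ has the triangulations of $S$ as its vertices, with an edge from $T$ to $T_\mu$ for each non-empty matching $\mu$ of $T$.
This edge is a \emph{single flip} if $|\mu| = 1$.
\end{definition}

We write $T \simeq U$ if $T$ and $U$ are equal or adjacent in $\F(S)$.
In that case each arc of $U$ crosses $T$ at most once.
Let $\F_1(S)$ be the spanning subgraph formed by the single flips, and let $[T]$ be the component of $T$ in $\F_1(S)$.

For a flippable arc $\alpha \in T$ let $C(\alpha)$ be the set of flippable arcs that overlap $\alpha$.
It is non-empty because $G(T)$ is connected.
For a matching $\mu$ let $C(\mu) = \bigcup_{\alpha \in \mu} C(\alpha)$.

\begin{lemma}
\label{lem:link}
For matchings $\mu$ and $\nu$ of $T$, we have $T_\mu \simeq T_\nu$ if and only if $\nu \cap C(\mu) = \emptyset$.
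\end{lemma}

\begin{proof}
If $\nu \cap C(\mu) = \emptyset$ then $\mu \cup \nu$ is a matching, so $T_\mu$ and $T_\nu$ differ by flips in disjoint quadrilaterals.
Otherwise some $\beta \in \nu$ overlaps some $\alpha \in \mu$.
Then $\beta \notin \mu$, and the arc $\beta^* \in T_\nu$ crosses both of the arcs $\beta, \alpha^* \in T_\mu$ by Remark~\ref{rem:crossing}.
\end{proof}

\section{The single flips of \texorpdfstring{$\F(S)$}{F(S)}}

Lemma~\ref{lem:link} shows that the link of $T$ only records the set $C(\mu)$, which does not always determine $\mu$.
We first describe this ambiguity for single flips and then remove it.

\subsection{The pockets of an arc}

\begin{definition}
Let $\alpha \in T$ be flippable.
A \emph{pocket} of $\alpha$ is a flippable arc $\beta \neq \alpha$ with $C(\beta) \subseteq C(\alpha)$.
\end{definition}

\begin{lemma}[Pocket lemma]
\label{lem:pocket}
Let $\alpha \in T$ be flippable.
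\begin{enumerate}
\item The arc $\alpha$ and its pockets form a matching.
\item If $\beta$ is a pocket then each arc of $C(\beta)$ joins a triangle of $\beta$ to a triangle of $\alpha$.
\item Some arc $\epsilon \in C(\alpha)$ joins a triangle of $\alpha$ to a triangle that belongs neither to $\alpha$ nor to any of its pockets.
\end{enumerate}
\end{lemma}

\begin{proof}
If a pocket $\beta$ overlapped $\alpha$ then we would have $\alpha \in C(\beta) \subseteq C(\alpha)$, which is false.
Hence no pocket lies in $C(\alpha)$, and so no pocket lies in $C(\beta)$ for another pocket $\beta$.
This proves (1).
An arc of $C(\beta)$ overlaps both $\alpha$ and $\beta$, which have no triangle in common, and this proves (2).

At most four edges of $G(T)$ leave the two triangles of $\alpha$.
By (1) and (2) there are therefore at most four pockets, and together with $\alpha$ they cover at most ten triangles.
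As $G(T)$ is connected and has at least eleven vertices, some edge $\epsilon$ leaves this set of triangles.
By (2) it starts at a triangle of $\alpha$.
\end{proof}

For $A \simeq T$ let $N(T, A) = \{U : U \simeq T \textrm{ and } U \simeq A\}$.
By Lemma~\ref{lem:link},
\[ N(T, T_\mu) = \{T_\nu : \nu \cap C(\mu) = \emptyset\}. \]
Taking $\nu$ to be a single arc, we see that $N(T, T_\lambda) \supseteq N(T, T_\mu)$ if and only if $C(\lambda) \subseteq C(\mu)$.

\begin{definition}
An oriented edge $(T, A)$ of $\F(S)$ is \emph{primitive} if $N(T, A)$ is not the intersection of those sets $N(T, L)$, for $L \simeq T$, that properly contain it.
An edge is \emph{thin} if both of its orientations are primitive.
\end{definition}

\begin{lemma}
\label{lem:core}
The edge $(T, T_\mu)$ is primitive if and only if $\mu$ consists of an arc $\alpha$ and some of its pockets.
In this case $C(\mu) = C(\alpha)$, and $\alpha$ is the only arc with this property.
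If the edge is thin then, in addition, $C(\mu^*) = C(\alpha^*)$ in $T_\mu$.
\end{lemma}

\begin{proof}
The edge is primitive exactly when $C(\mu)$ is not the union of the sets $C(\lambda)$ that it properly contains.
If so, then $C(\mu) = C(\alpha)$ for some $\alpha \in \mu$, and the other arcs of $\mu$ are pockets of $\alpha$.

Conversely, suppose that $\mu$ has this form, so that $C(\mu) = C(\alpha)$.
Let $\epsilon$ be given by the pocket lemma.
It lies in $C(\alpha)$ but not in $C(\beta)$ for any pocket $\beta$, which shows that $\alpha$ is unique.
If $C(\lambda) \subsetneq C(\alpha)$ then $\lambda$ consists of pockets, so $\epsilon \notin C(\lambda)$.
Hence the edge is primitive.

Finally, $\epsilon$ is a flippable arc of $T_\mu$ that overlaps $\alpha^*$ and no other arc of $\mu^*$.
If $(T_\mu, T)$ is primitive then $C(\mu^*) = C(\delta)$ for some $\delta \in \mu^*$, and $\epsilon \in C(\delta)$ forces $\delta = \alpha^*$.
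\end{proof}

We call $\alpha$ the \emph{core} of the primitive edge $(T, T_\mu)$.
By the lemma, every single flip is thin.

\subsection{A criterion for single flips}

The remaining ambiguity is resolved by pentagons.

\begin{proposition}[Single flip criterion]
\label{prop:single}
An edge $\{T, A\}$ of $\F(S)$ is a single flip if and only if it is thin and satisfies the following condition.
\begin{itemize}
\item[$(*)$] Suppose that $L \simeq T$, that $N(T, L) \supsetneq N(T, A)$, and that $\{T, B\}$ is a thin edge with $B \not\simeq L$.
Then there is a thin edge $\{T, B'\}$ with $N(T, B') = N(T, B)$ such that $A, T, B'$ are consecutive vertices of an induced $5$--cycle of $\F(S)$.
\end{itemize}
Consequently, every isomorphism between components of flip graphs preserves the single flips.
\end{proposition}

\begin{proof}
Suppose that $A = T_\alpha$, and let $L = T_\lambda$ and $B$ be as in $(*)$.
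Then $\lambda$ consists of pockets of $\alpha$.
Let $\gamma$ be the core of $(T, B)$.
Since $B \not\simeq L$, Lemma~\ref{lem:link} gives a pocket $\beta \in \lambda$ that overlaps $\gamma$.
By the pocket lemma, $\alpha$ and $\gamma$ share exactly one triangle, so they triangulate a pentagon.
Its five triangulations form a cycle through $A, T, T_\gamma$.
At each vertex of this cycle the two arcs being flipped overlap, so the cycle is induced by Lemma~\ref{lem:link}.
Thus $(*)$ holds with $B' = T_\gamma$.

Now suppose that $\{T, A\}$ is thin and is not a single flip.
Write $A = T_\mu$, let $\alpha$ be the core, and choose a pocket $\beta \in \mu$ and an arc $\gamma \in C(\beta)$.
Then $L = T_\beta$ and $B = T_\gamma$ satisfy the hypotheses of $(*)$.
Assume that its conclusion holds, and let the induced cycle be $T, A, X, Y, B'$.

Write $X = A_\xi$.
Since $X \not\simeq T = A_{\mu^*}$, Lemmas~\ref{lem:link} and \ref{lem:core} show that $\xi$ contains an arc that overlaps $\alpha^*$.
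Hence $\alpha^* \notin \xi$, that is, $\alpha^* \in X$.
The edge $(T, B')$ has core $\gamma$, so the same argument gives $\gamma^* \in Y$.

The arcs $\gamma$ and $\beta^*$ overlap in $A$, so at least one of them survives in $X$.
But $\gamma^*$ crosses each of $\alpha^*$, $\gamma$ and $\beta^*$, by Remark~\ref{rem:crossing}.
Therefore $\iota(\gamma^*, X) \geq 2$, contradicting $X \simeq Y$.
\end{proof}

\section{The associahedra of \texorpdfstring{$\F_1(S)$}{F1(S)}}

In this section we prove that each graph $[T]$ is rigid.
We work with large polygons instead of individual triangles, which avoids any case analysis of how sides are identified.

\subsection{The short cycles of \texorpdfstring{$\F_1(S)$}{F1(S)}}

A \emph{short cycle} is an embedded cycle of $\F_1(S)$ of length at most five.
For orientable finite-type surfaces these are classified in \cite{KP} \cite{AKP}.
We give a proof that works in our setting.

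\begin{lemma}[Short cycle lemma]
\label{lem:short}
Let $\alpha, \beta \in T$ be distinct and flippable.
If they share two triangles then the path $T_\alpha, T, T_\beta$ lies on no short cycle.
Otherwise it lies on exactly one.
This has length four if they share no triangle and length five if they share one, and all of its vertices contain $T - \{\alpha, \beta\}$.
\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ share at most one triangle then we obtain such a cycle by retriangulating two quadrilaterals or a pentagon.

Let $T_0 = T, T_1 = T_\alpha, \ldots, T_{n-1} = T_\beta$ be any short cycle.
Put $M = \bigcap T_i$ and $R = \bigcup T_i - M$.
The number $m = |T_i - M|$ is independent of $i$, and $m \geq 2$.
Each arc of $R$ is removed at some step, while $\alpha^*$ and $\beta^*$ are distinct arcs of $R - T$.
Hence $m + 2 \leq |R| \leq n \leq 5$.

Suppose that $m = 3$.
Then $|R| = n = 5$ and each $T_i$ omits two arcs of $R$.
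No arc is omitted by just one $T_i$, since restoring an arc immediately after removing it undoes the flip.
So each arc of $R$ is omitted by exactly two of the five $T_i$, and any two arcs of $R$ lie in a common $T_i$.
This is impossible, as $\alpha$ crosses $\alpha^*$.

Hence $m = 2$ and $M = T - \{\alpha, \beta\}$.
Each $T_i$ has at most two neighbours that contain $M$, so the cycle is unique.

The step from $T_1$ to $T_2$ replaces $\beta$ by an arc $\delta$, and $\delta$ remains in $T_3$ (indices are taken modulo $n$).
Since $n \leq 5$, the triangulation $T_3$ is equal or adjacent to $T_{n-1}$, which contains $\alpha$.
So $\iota(\alpha, \delta) \leq 1$.
If $\alpha$ and $\beta$ shared two triangles then $\beta$ would occupy two sides of the quadrilateral of $\alpha$.
Being flippable in $T_1$, it would share two triangles with $\alpha^*$.
Remark~\ref{rem:crossing} would then give $\iota(\alpha, \delta) = 2$, a contradiction.
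\end{proof}

In particular, the short cycle through $T_\beta, T, T_\alpha$ continues from $T_\alpha$ by flipping $\beta$.

\subsection{The strata of polygons}

\begin{definition}
For a polygon $P$ of $T$, the \emph{stratum} $K(T, P)$ is the subgraph of $\F_1(S)$ induced by the triangulations obtained from $T$ by retriangulating $P$.
\end{definition}

This is a copy of the flip graph of a convex polygon, that is, of the graph of an associahedron.
We regard $P$ as a polygon of every $U \in K(T, P)$.

To recognise strata we must detect cycles in the dual graph.
Such cycles are also what obstructs cubes in the polygonalisation complex \cite[Section~4]{BDT}.

\begin{lemma}[Characterisation of strata]
\label{lem:strata}
Let $K$ be a finite connected subgraph of $\F_1(S)$ with at least one edge, and let $T$ be a vertex of $K$.
Then $K = K(T, P)$ for a polygon $P$ of $T$ if and only if:
\begin{enumerate}
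\item any two edges of $K$ with a common vertex lie on a short cycle in $K$; and
\item any two edges of $K$ at $T$ are joined by a sequence of edges of $K$ at $T$ in which consecutive terms lie on a $5$--cycle.
\end{enumerate}
In this case $P$ is unique.
\end{lemma}

\begin{proof}
A stratum satisfies (1) and (2) by the short cycle lemma, and the edges of $P$ are the arcs that are flipped at $T$.

Conversely, assume (1) and (2).
For $U \in K$ let $D(U) \subseteq U$ be the set of arcs flipped by the edges of $K$ at $U$.
Let $\alpha \in D(U)$.
Applying (1) and the short cycle lemma at both $U$ and $U_\alpha$ gives
\[ D(U_\alpha) = (D(U) - \{\alpha\}) \cup \{\alpha^*\}. \]
So $M = U - D(U)$ is independent of $U \in K$.
Thus at every vertex of $K$, every arc outside $M$ is flippable and its flip is an edge of $K$.

Suppose that arcs $\alpha_1, \ldots, \alpha_k \in D(T)$ form an embedded cycle in $G(T)$.
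Then $k \geq 2$, and $\alpha_1, \ldots, \alpha_{k-1}$ are the edges of a polygon $Q$ in which $\alpha_k$ appears as two sides.
By the above, $K(T, Q) \subseteq K$.
There are two cases:
\begin{itemize}
\item If the two sides share a corner of $Q$, triangulate $Q$ so that they lie in one triangle. Then $\alpha_k$ is not flippable.
\item Otherwise, triangulate $Q$ so that they are opposite sides of a quadrilateral with diagonal $\delta$. Then $\alpha_k$ and $\delta$ share two triangles, so their flips lie on no short cycle.
\end{itemize}
Either case is a contradiction.
Hence $D(T)$ spans a forest in $G(T)$.
By (2) and the short cycle lemma this forest is connected, so it is a polygon $P$.
Since $K$ and $K(T, P)$ are both connected, they are equal.
\end{proof}

The next lemma is the graph version of a theorem of Lee \cite{Lee}.
To prove it we recover diagonals by transporting edges across squares and pentagons, as is done for arcs in \cite{KP} and \cite[Section~3]{BDT}.

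\begin{lemma}
\label{lem:dihedral}
If $|P| \geq 3$ then every isomorphism $\Psi \colon K(T, P) \to K(T', P')$ is induced by a unique isomorphism of polygons $P \to P'$.
\end{lemma}

\begin{proof}
Comparing valences shows that $P$ and $P'$ have the same number $n \geq 5$ of corners.
Given a diagonal $\alpha$ of $P$, choose $U \in K(T, P)$ containing it, and let $\psi(\alpha)$ be the diagonal removed in passing from $\Psi(U)$ to $\Psi(U_\alpha)$.
If $\beta \neq \alpha$ is another diagonal in $U$ then $U_\alpha, U, U_\beta, (U_\beta)_\alpha$ are consecutive on a short cycle.
So are their images, and hence $U$ and $U_\beta$ give the same value of $\psi(\alpha)$.
The triangulations of $P$ that contain $\alpha$ are connected by such flips, so $\psi$ is well defined.
It induces $\Psi$, and the same construction for $\Psi^{-1}$ gives its inverse.
Thus $\psi$ is a bijection between diagonals that preserves crossing in both directions.

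A diagonal with $a$ corners on one side and $n - 2 - a$ on the other crosses exactly $a(n - 2 - a)$ diagonals.
This is smallest precisely for the diagonals $e_v$ that cut off a single corner $v$, and these are distinct since $n \geq 5$.
So $\psi(e_v) = e_{g(v)}$ for a unique bijection $g$ of corners.
The diagonals $e_v$ and $e_w$ cross exactly when $v$ and $w$ are consecutive, so $g$ is an isomorphism of polygons.
A diagonal ends at $v$ exactly when it crosses $e_v$, so $g$ induces $\psi$.
\end{proof}

\subsection{Assembling a homeomorphism}

Let $\Phi \colon [T] \to [T']$ be an isomorphism, where $T' = \Phi(T)$ is a triangulation of $S'$.
Let $U \in [T]$ and let $P$ be a polygon of $U$ with $|P| \geq 3$.
By Lemmas~\ref{lem:strata} and \ref{lem:dihedral}, there is a unique polygon $P'$ of $\Phi(U)$ and a unique isomorphism
\[ g_{U, P} \colon P \to P' \]
that induces $\Phi$ on $K(U, P)$.

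\begin{remark}
\label{rem:restrict}
Suppose that $W \in K(U, P)$ and that $Q \subseteq P$ is a polygon of $W$ with $|Q| \geq 3$.
Then $K(W, Q) \subseteq K(U, P)$, so by uniqueness $g_{W, Q}$ is the restriction of $g_{U, P}$ to $Q$.
\end{remark}

\begin{lemma}[Regluing lemma]
\label{lem:reglue}
Let $\Theta$ be a spanning tree of $G(T)$.
There is a mapping class $f \colon S \to S'$ that takes $T$ to $T'$ and restricts to $g_{T, P}$ on every polygon $P \subseteq \Theta$ with $|P| \geq 3$.
\end{lemma}

\begin{proof}
Any two finite subtrees of $\Theta$ lie in a third.
So by Remark~\ref{rem:restrict} the maps $g_{T, P}$ fit together.
They give an injection $g$ from the triangles of $T$ to those of $T'$, together with bijections between corners, that respects the gluings along $\Theta$.

Let $\gamma \in T$ be an arc outside $\Theta$, formed by gluing sides $s_1$ and $s_2$.
Choose $P \subseteq \Theta$ with $|P| \geq 6$ that contains the triangle or triangles meeting $\gamma$.
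Then $s_1$ and $s_2$ are distinct sides of $P$.
As $P$ has at least eight sides, it has four consecutive sides that include $s_1$ but not $s_2$.
The diagonal $\delta$ that cuts them off divides $P$ into polygons $P_1 \supseteq s_1$ and $P_2 \supseteq s_2$ with $|P_i| \geq 3$; see Figure~\ref{fig:reglue}.

Choose $U \in K(T, P)$ containing $\delta$.
Gluing $P_1$ to $P_2$ along $\gamma$ instead of $\delta$ gives another polygon $Q$ of $U$.
By Remark~\ref{rem:restrict},
\[ g_{U, Q}|_{P_i} = g_{U, P_i} = g_{T, P}|_{P_i} \quad \textrm{for } i = 1, 2. \]
The sides $s_1$ and $s_2$ are glued inside $Q$.
Hence $g(s_1)$ and $g(s_2)$ are glued in $S'$, in the corresponding direction.
So $g$ respects every gluing of $T$.

Now extend the tree $g(\Theta)$ to a spanning tree of $G(T')$ and repeat the construction for $\Phi^{-1}$.
This gives an injection $g'$ from the triangles of $T'$ to those of $T$, which respects every gluing of $T'$ and satisfies $g' g = \mathrm{id}$.
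Therefore $g$ is a bijection with inverse $g'$.
It is an isomorphism of gluing patterns, and so defines $f$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\foreach \i in {0,45,...,315} {\draw (\i:1) -- (\i+45:1);}
\draw [dashed] (90:1) -- node [right, near start] {$\delta$} (270:1);
\draw [very thick] (135:1) -- node [left] {$s_1$} (180:1);
\draw [very thick] (0:1) -- node [right] {$s_2$} (45:1);
\node at (-0.45,-0.15) {$P_1$};
\node at (0.45,-0.15) {$P_2$};
\end{tikzpicture}
\caption{Cutting along $\delta$ and gluing $s_1$ to $s_2$ makes $\gamma$ a diagonal.}
\label{fig:reglue}
\end{figure}

\begin{lemma}
\label{lem:propagate}
An automorphism $\Phi$ of $[T]$ that fixes $K(T, P)$ pointwise, for some polygon $P$ with $|P| \geq 3$, is the identity.
\end{lemma}

\begin{proof}
Call a polygon $Q$ of $U \in [T]$ \emph{fixed} if $|Q| \geq 3$ and $\Phi$ fixes $K(U, Q)$ pointwise.
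A fixed polygon stays fixed when we retriangulate it, and when we pass to a subpolygon with at least three triangles.

Any polygon $R \supseteq Q$ of $U$ is then fixed as well.
Indeed $\Phi(U) = U$, so $g_{U, R}$ takes triangles of $U$ to triangles of $U$ and respects the gluings in $R$.
It is the identity on $Q$.
Since each side is glued to at most one other, being the identity passes from a triangle to its neighbours in $R$.

It is now enough to show that if $U$ has a fixed polygon $Q$ then so does $U_\gamma$, for every flippable $\gamma \in U$.
Enlarge $Q$ so that $|Q| \geq 5$ and $Q$ contains both triangles of $\gamma$.
If $\gamma$ is an edge of $Q$ then $Q$ is a fixed polygon of $U_\gamma$.
Otherwise let $\delta$ be an edge of the path in $Q$ between these two triangles.
One component of $Q - \delta$ has at least three triangles, so it is fixed.
It lies in the polygon obtained from $Q$ by deleting the edge $\delta$ and adding the edge $\gamma$.
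This polygon is therefore fixed, and we are in the previous case.
\end{proof}

\begin{theorem}
\label{thm:single_rigid}
Every isomorphism $\Phi$ from a component of $\F_1(S)$ to a component of $\F_1(S')$ is induced by a unique mapping class $S \to S'$.
\end{theorem}

\begin{proof}
Let $[T]$ be the domain of $\Phi$ and let $f$ be given by the regluing lemma.
Then $f^{-1} \Phi$ is the identity by Lemma~\ref{lem:propagate}.

For uniqueness, suppose that $h \in \EMod(S)$ acts trivially on $[T]$.
By the uniqueness in Lemmas~\ref{lem:strata} and \ref{lem:dihedral}, it restricts to the identity on every polygon $P$ of $T$ with $|P| \geq 3$.
These polygons cover $S$, so $h$ is trivial.
\end{proof}

\section{The automorphisms of \texorpdfstring{$\F(S)$}{F(S)}}

An isomorphism between components of flip graphs is now known to be geometric on each $[T]$ separately.
To compare the resulting mapping classes, we show that a non-trivial mapping class cannot move everything by at most one flip.

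\begin{lemma}[Displacement lemma]
\label{lem:displacement}
Let $S$ have infinite type and let $h \in \EMod(S)$.
If $\iota(h(\alpha), U) \leq 1$ for all $U \in [T]$ and all $\alpha \in U$ then $h$ is trivial.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:single_rigid} it suffices to show that $h$ fixes every such $\alpha$.
Suppose that $\alpha \in U \in [T]$ and $\beta = h(\alpha) \neq \alpha$.
By Remark~\ref{rem:crossing}, either $\beta \in U$ or $\beta = \delta^*$ for some flippable $\delta \in U$.

If $\beta = \alpha^*$, choose $\gamma \in C(\alpha)$.
Then $U_\gamma$ contains $\alpha$ and $\gamma^*$, and $\beta$ crosses both, contrary to the hypothesis.
So, after flipping $\delta \neq \alpha$ if necessary, we may assume that $\alpha, \beta \in U$.
Let $R$ be the component of $G(U) - \alpha$ that contains the edge $\beta$.

Suppose that $R$ is infinite.
If $\beta$ is a loop then the third side of its triangle is an edge of $R$, and flipping this side makes $\beta$ flippable.
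So we may assume that $\beta$ is flippable, and we put $W = U_\beta$.
As $R$ is infinite, some arc $\gamma \neq \alpha$ of $W$ overlaps $\beta^*$.
Then $W_\gamma$ contains $\alpha$, and $\beta$ crosses its arcs $\beta^*$ and $\gamma^*$.
This again contradicts the hypothesis.

Hence $R$ is finite, and $\alpha$ separates a piece with $|R|$ triangles from a piece of infinite type.
The number of triangles in a piece is a topological invariant, so the same is true of $\beta = h(\alpha)$.
But in $G(U) - \beta$, both triangles of $\alpha$ lie in the infinite component.
So the finite component is a proper subset of $R$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:components}
Let $\C$ and $\C'$ be connected components of $\F(S)$ and $\F(S')$.
Every isomorphism $\Phi \colon \C \to \C'$ is induced by a unique mapping class $S \to S'$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:single}, $\Phi$ restricts to an isomorphism $[T] \to [\Phi(T)]$ for each $T \in \C$.
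By Theorem~\ref{thm:single_rigid} this restriction is induced by a unique mapping class $f_T$.
Since $\C$ is connected, it remains to show that $h = f_T^{-1} f_{T_\mu}$ is trivial for every matching $\mu$ of $T$.
If $\mu$ is finite then $[T_\mu] = [T]$ and there is nothing to prove, so assume that $S$ has infinite type.

Let $\alpha \in U \in [T]$ and choose a path of single flips from $T$ to $U$.
It disturbs only finitely many triangles of $T$.
Form $\nu$ from $\mu$ by discarding $\alpha$, if it is present, and the finitely many arcs that meet a disturbed triangle.
Then $\nu$ is a matching of $U$, and the same single flips lead from $T_\nu$ to $U_\nu$.
Hence $U_\nu \in [T_\nu] = [T_\mu]$, and so
\[ f_{T_\mu}(U_\nu) = \Phi(U_\nu) \simeq \Phi(U) = f_T(U). \]
Thus $h(U_\nu) \simeq U$.
Since $\alpha \in U_\nu$, we have $\iota(h(\alpha), U) \leq 1$.
By the displacement lemma, $h$ is trivial.
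\end{proof}

For a group $H$ and a set $\Omega$, write $H \wr \Sym(\Omega) = H^\Omega \rtimes \Sym(\Omega)$ for the unrestricted wreath product.

\begin{theorem}
\label{thm:aut}
Let $\Gamma = \EMod(S)$.
Choose one component $\C_i$ of $\F(S)$ from each $\Gamma$--orbit and let $\Gamma_i$ be its stabiliser.
Then
\[ \Aut(\F(S)) \cong \prod_i \Gamma_i \wr \Sym(\Gamma / \Gamma_i). \]
\end{theorem}

\begin{proof}
The automorphism group of any graph is the product, over the isomorphism types of its components $\C$, of the groups $\Aut(\C) \wr \Sym(\Omega_\C)$.
Here $\Omega_\C$ is the set of components isomorphic to $\C$.
By Theorem~\ref{thm:components}, the set $\Omega_{\C_i}$ is the $\Gamma$--orbit of $\C_i$, and $\Aut(\C_i) = \Gamma_i$.
\end{proof}

Let $\mathcal{A}$ be the set of arcs of $S$, and topologise the set of triangulations as a subspace of $\{0, 1\}^{\mathcal{A}}$.

\begin{theorem}
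\label{thm:continuous}
The group of automorphisms of $\F(S)$ that are continuous on vertices is $\EMod(S)$.
\end{theorem}

\begin{proof}
Mapping classes act continuously, and they act faithfully by Theorem~\ref{thm:components}.
The same theorem shows that any automorphism agrees with a mapping class on $[T]$.
As the space of triangulations is Hausdorff, it suffices to show that $[T]$ is dense.
This is essentially observed in \cite[Section~2]{FP}.

Let $W$ be a triangulation.
Every arc outside $W$ crosses an arc of $W$, so the sets $\{U : \sigma \subseteq U\}$, for finite $\sigma \subseteq W$, form a neighbourhood basis at $W$.
Such a $\sigma$ crosses finitely many arcs of $T$.
Cutting along the other arcs of $T$ leaves $\sigma - T$ inside finitely many pieces of finite type.
Extend it to triangulations of these pieces.
These can be reached from $T$ by finitely many single flips \cite{Hatcher}, and so some $U \in [T]$ contains $\sigma$.
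\end{proof}

Finally, let $S$ be a complete Riemannian surface with a closed discrete set of marked points.
Call a triangulation \emph{quasi-isometric} if it can be drawn so that the inclusion of its one-skeleton, with edges of length one, is a quasi-isometry onto $S$.
Its triangles then have uniformly bounded diameter.
Indeed, its edges do, and every point is uniformly close to the one-skeleton and hence to the boundary of its own triangle.

This property is preserved along the edges of $\F(S)$.
The new diagonals can be drawn inside their quadrilaterals, and the graph metric on the marked points changes by a factor of at most two.
A uniform bound on the lengths of the edges, if one is imposed, can also be maintained by drawing each new diagonal close to two sides.
So a connected flip graph of quasi-isometric triangulations, as considered in \cite{GV}, is a component of $\F(S)$.

\begin{theorem}
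\label{thm:qi}
Let $S$ and $S'$ be complete Riemannian surfaces with marked points, and let $\C \subseteq \F(S)$ and $\C' \subseteq \F(S')$ be components that contain quasi-isometric triangulations.
Every isomorphism $\Phi \colon \C \to \C'$ is induced by a homeomorphism that is also a quasi-isometry.
\end{theorem}

\begin{proof}
Let $T \in \C$.
By the discussion above, both $T$ and $\Phi(T)$ are quasi-isometric; draw them accordingly.
Represent the mapping class of Theorem~\ref{thm:components} by a homeomorphism $f$ that takes the triangles of $T$ to those of $\Phi(T)$.
It restricts to an isomorphism of one-skeleta, and these are quasi-isometric to $S$ and $S'$.
Since the triangles on both sides have uniformly bounded diameter, $f$ is a quasi-isometry.
\end{proof}

\appendix

\section{Examples of flip graphs}
\label{sec:examples}

\subsection{The disk}
Let $S$ be the union of the triangles of the Farey tessellation $T$, together with their vertices.
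Every triangulation of $S$ has the trivalent tree as its dual graph, so $\Gamma = \EMod(S)$ acts transitively on triangulations.
All components of $\F(S)$ are therefore isomorphic.
If $\Gamma_0$ is the stabiliser of one of them then
\[ \Aut(\F(S)) \cong \Gamma_0 \wr \Sym(\Gamma / \Gamma_0). \]
The orientation-preserving stabiliser of $[T]$ is Thompson's group of piecewise $\mathrm{PSL}_2(\mathbb{Z})$ homeomorphisms of the circle, as in \cite{FN}.

\subsection{The plane}
For a separated net $X \subseteq \mathbb{R}^2$, let $\C_X$ be the component of $\F(\mathbb{R}^2, X)$ that contains a chosen Delaunay triangulation of $X$.
This triangulation is quasi-isometric.
By Theorem~\ref{thm:qi}, an isomorphism $\C_X \to \C_Y$ gives a bijective quasi-isometry $X \to Y$, which is bi-Lipschitz because the nets are separated.
There are separated nets that are not bi-Lipschitz equivalent to $\mathbb{Z}^2$ \cite{BK} \cite{McMullen}, although all of the pairs $(\mathbb{R}^2, X)$ are homeomorphic.
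So the flip graph of this one marked surface has non-isomorphic components, even among those whose triangulations have bounded valence.

\subsection{Small surfaces}
Some lower bound on the number of triangles is needed.
For example, the flip graph of the once-marked torus is a trivalent tree, whose automorphism group is uncountable.
We do not claim that eleven is optimal.
It is used only in the pocket lemma, and the proof of Theorem~\ref{thm:single_rigid} needs just six triangles.

\end{document}
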